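\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof that the quadratic Lawson-Osserman cones minimize area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu, Yang and Zhang proved that the Lawson-Osserman cones of type $(n,p,2)$, among them the cones of the three classical Hopf maps, are area-minimizing. We give a short self-contained proof. One identity for Hermitian matrices yields both the curvature and the tubular neighborhood of the links, for the complex, quaternionic and octonionic types at once. We then write down a calibration in closed form. No normal radius, differential equation or numerical table is needed.
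\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a closed oriented submanifold $\Sigma^{m-1}$ of the unit sphere of $\bR^N$, write $\cC\Sigma=\{tp: t\geq0,\ p\in\Sigma\}$. The part of this cone in the unit ball has area $\vol(\Sigma)/m$. The cone is \emph{area-minimizing} if no integral current with boundary $\Sigma$ has smaller mass. Such cones are the models for singularities of area-minimizing currents \cite{F}.

Some of the best known minimal cones of higher codimension were found by Lawson and Osserman \cite{LO}. They are Lipschitz graphs built from the Hopf maps $S^3\to S^2$, $S^7\to S^4$ and $S^{15}\to S^8$. Harvey and Lawson \cite{HL} showed that the first is coassociative, and therefore area-minimizing. Xu, Yang and Zhang \cite{XYZ16} placed the three examples in a large family, whose quadratic members can be described as follows.

Let $\bK$ be $\bC$, $\bH$ or $\bO$, of real dimension $d$. Let $n\geq1$, with $n=1$ if $\bK=\bO$, and put $m=d(n+1)$. For a unit vector $z\in\bK^{n+1}$, let $(zz^*)^\circ$ be the trace-free part of the Hermitian matrix $(z_k\bar z_l)$. The \emph{Lawson-Osserman sphere} is the embedding of $S^{m-1}$ into a unit sphere given by
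\begin{equation}\label{defF}
F(z)=\Big(az,\ b\sqrt{\tfrac{n+1}{n}}\,(zz^*)^\circ\Big),\qquad
a=\sqrt{\frac{2(d-1)(n+1)}{(n+2)(m-1)}},\quad b=\sqrt{\frac{n(m+1)}{(n+2)(m-1)}}.
\end{equation}
For $\bK=\bC,\bH,\bO$ this is, up to orthogonal changes of coordinates, the map called $F,F',F''$ in \cite{XYZ18}. We denote the cone over its image by $\cC F$. The choice $n=1$ gives the three cones of \cite{LO}. Our aim is a new proof of the main result of \cite{XYZ18}.

\begin{mainthm}
The cone $\cC F$ is area-minimizing for $\bK=\bC$ or $\bH$ and every $n\geq1$, and for $\bK=\bO$ and $n=1$.
\end{mainthm}

The proof in \cite{XYZ18} relies on Lawlor's curvature criterion \cite{L}. For each type, the second fundamental form is computed entry by entry and its norm is maximized over normal directions. The normal radius is estimated separately. The vanishing angles are then taken from Lawlor's numerical table and his comparison between dimensions.

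Here the geometry comes from the single identity \eqref{key}, which labels each normal vector by a Hermitian matrix $P$. The second fundamental form in that direction is the quadratic form of $P$ itself, and the Cauchy-Schwarz inequality bounds its norm. The same identity shows that every nondegenerate local maximum of a height function is the unique global maximum, which makes the normal radius unnecessary. In place of Lawlor's criterion and table we use the explicit form \eqref{psi}, whose comass estimate comes down to $(2\tau-\frac14)^2\geq0$. This covers every $m\geq6$. For the one cone with $m=4$ we use the coassociative calibration, as \cite{XYZ18} does, and we include the short verification.

Several ingredients are borrowed. Calibrations obtained from a profile function times the pulled-back volume form of the link are Lawlor's idea, and so is the determinant bound \eqref{det}; see \cite{L}. Describing projective spaces by Hermitian projectors is classical \cite{T}, and has been applied to other minimizing cones in \cite{L,JC}. The completion of the square in \eqref{key} is the usual optimality argument for a quadratic function on a sphere \cite{MS}, and its consequence for height functions is a form of Banchoff's two-piece property \cite{B}. The recent work closest to our method is that of Cui \cite{C}. For hypersurfaces, he removes the normal radius condition by a rolling theorem, and he gives a polynomial profile, verified by computer algebra, for cones of dimension at least $24$.

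In \S\ref{sec2} we collect two facts on Hermitian matrices. The geometry of $F$ is worked out in \S\ref{sec3}. The calibration is constructed in \S\ref{sec41}, and the Main Theorem is deduced in \S\ref{sec42}.

\section{Quaternions, octonions and Hermitian matrices}\label{sec2}

We regard $\bK^{n+1}$ as the Euclidean space $\bR^m$. Let $\cH$ be the real vector space of Hermitian $(n+1)\times(n+1)$ matrices over $\bK$, with $|P|^2=\sum|P_{kl}|^2$. Let $\cH_0$ be the subspace of trace-free matrices, and $P^\circ=P-\frac{\tr P}{n+1}I$ the orthogonal projection of $P$ to $\cH_0$.

In $\bK$ one has $\ip{wx}{y}=\ip{x}{\bar wy}=\ip{w}{y\bar x}$. Hence each $P\in\cH$ acts on column vectors as a symmetric operator of $\bR^m$, and
\begin{equation}\label{pair}
\ip{P}{zz^*}=\ip{Pz}{z}.
\end{equation}
As a real operator, $P$ has trace $d\tr P$ and squared Hilbert-Schmidt norm $d|P|^2$. Products of matrices will always mean compositions of real operators. For $\bK=\bO$, the rule $\bar w(wx)=|w|^2x$ gives
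\begin{equation}\label{cliff}
Y^2=(r^2+|w|^2)I\qquad\text{for}\quad Y=\begin{pmatrix}r&\bar w\\ w&-r\end{pmatrix}\in\cH_0.
\end{equation}

\begin{lem}\label{pos}
If $P\in\cH$ is positive definite on a real hyperplane of $\bR^m$, then it is positive definite.
\end{lem}

\begin{proof}
For $\bK=\bC$ or $\bH$, the eigenspaces of $P$ are invariant under right multiplication by $i$. For $\bK=\bO$ they have dimension $8$ or $16$, because $P^\circ$ has trace zero and its square is a scalar. So every eigenspace has real dimension at least two, and contains a nonzero vector of the hyperplane.
\end{proof}

The second fact is the familiar homogeneity of the Hopf fibrations.

\begin{lem}\label{hom}
There is a group $G\subset O(m)$, transitive on $S^{m-1}$, such that $g\cH g^{-1}=\cH$ for all $g\in G$.
\end{lem}

\begin{proof}
Take $U(n+1)$ for $\bC$ and $Sp(n+1)$ for $\bH$. For $\bO$, take the group generated by the operators $Y$ in \eqref{cliff} with $r^2+|w|^2=1$. If $Y'\in\cH_0$, polarizing \eqref{cliff} gives $YY'+Y'Y=sI$ with $s\in\bR$, so $YY'Y^{-1}=sY-Y'\in\cH_0$. For any unit $u\in\bO$, one generator sends $(1,0)$ to $(0,u)$. A second sends this to $(\bar wu,-ru)$, and every unit vector has that form.
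\end{proof}

Conjugation by $g\in G$ is an isometry of $\cH$ that fixes $I$. By \eqref{pair}, it sends $zz^*$ to $(gz)(gz)^*$. Thus $G$ acts orthogonally on $\bR^m\oplus\cH_0$, and transitively on the image of $F$.

\section{On the geometry of Lawson-Osserman spheres}\label{sec3}

For a submanifold $\Sigma$ of the unit sphere of $\bR^N$, let $T_p^\perp$ be the orthogonal complement of $T_p\Sigma$ \emph{in $\bR^N$}; it contains $p$. For $X\in T_p^\perp$, define the symmetric operator $A_X$ on $T_p\Sigma$ by
\[
\ip{A_X\xi'(0)}{\xi'(0)}=-\ip{X}{\xi''(0)}
\]
for curves $\xi$ in $\Sigma$ with $\xi(0)=p$. Equivalently, $A_Xu$ is the tangential part of the derivative along $u$ of a normal field extending $X$. With this sign, $A_p=I$. We write $|A_X|$ for the Hilbert-Schmidt norm.

\begin{prop}\label{geom}
Let $\Sigma=F(S^{m-1})\subset\bR^m\oplus\cH_0$ and $p\in\Sigma$.
\begin{enumerate}
\item If $X\in T_p^\perp$ and $A_X$ is positive definite, then $\ip Xp>\ip X{p'}$ for every other $p'\in\Sigma$.
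\item If $\nu\in T_p^\perp$ is orthogonal to $p$, then $\tr A_\nu=0$ and $|A_\nu|^2\leq\dfrac{m^2-1}{2m}\,|\nu|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
By homogeneity we may take $p=F(e)$, where $e=(1,0,\dots,0)$. Write $F(z)=a\big(z,\gamma(zz^*)^\circ\big)$ and put $L=\frac{d(n+2)}{d-1}>3$. The constants in \eqref{defF} satisfy
\begin{equation}\label{const}
2\gamma^2=L-1=\frac{m+1}{d-1},\qquad a^2L=\frac{2m}{m-1}.
\end{equation}
For $P\in\cH$ set
\[
X_P=a\Big(Pe,\ -\frac{P^\circ}{2\gamma}\Big).
\]
If $|z|=1$, then $ee^*-zz^*$ is trace-free, and \eqref{pair} gives
\begin{equation}\label{key}
\begin{split}
\ip{X_P}{F(e)-F(z)}&=a^2\Big(\ip{Pe}{e-z}-\tfrac12\ip{Pe}{e}+\tfrac12\ip{Pz}{z}\Big)\\
&=\frac{a^2}{2}\,\ip{P(z-e)}{z-e}.
\end{split}
\end{equation}
Expand this along a curve $z=e+tv+O(t^2)$ in $S^{m-1}$. The terms of first order show that $X_P\in T_p^\perp$, and those of second order show that
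\begin{equation}\label{shape}
\ip{A_{X_P}F_*v}{F_*v}=a^2\ip{Pv}{v}\qquad\text{for } v\in e^\perp=\im\bK\oplus\bK^n.
\end{equation}
The linear map $P\mapsto X_P$ is injective, and $\dim\cH=\dim\cH_0+1=\dim T_p^\perp$. So every normal vector at $p$ has the form $X_P$.

(1) If $A_{X_P}$ is positive definite, then so is $P$, by \eqref{shape} and Lemma \ref{pos}. Hence \eqref{key} is positive for $z\neq e$.

(2) Write $\nu=X_P$, where
\[
P=\begin{pmatrix}\alpha&w^*\\ w&B\end{pmatrix},\qquad \alpha\in\bR,\quad w\in\bK^n.
\]
Since $\ip{\nu}{p}=\frac{a^2}{2}\big(\alpha+\frac{\tr P}{n+1}\big)$, the hypothesis says that
\begin{equation}\label{trace}
\tr P=-(n+1)\alpha,\qquad\text{that is,}\qquad \tr B=-(n+2)\alpha.
\end{equation}
Therefore $|P^\circ|^2=|P|^2-(n+1)\alpha^2=-n\alpha^2+2|w|^2+|B|^2$. Together with $|Pe|^2=\alpha^2+|w|^2$ and $4\gamma^2=2(L-1)$, this gives
\begin{equation}\label{normnu}
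\frac{2(L-1)}{a^2}\,|\nu|^2=(2L-n-2)\,\alpha^2+2L|w|^2+|B|^2.
\end{equation}

Next, $2\gamma^2=L-1$ shows that $p=X_D$ for $D=\diag(1,L,\dots,L)$. As $A_p=I$, formula \eqref{shape} also gives the induced metric: $|F_*(v_0,v_1)|^2=a^2(|v_0|^2+L|v_1|^2)$. In the isometric coordinates $(u_0,u_1)=(av_0,a\sqrt L\,v_1)\in\im\bK\oplus\bK^n$, the quadratic form of $A_\nu$ is thus
\[
\alpha|u_0|^2+\frac{2}{\sqrt L}\ip{wu_0}{u_1}+\frac1L\ip{Bu_1}{u_1}.
\]
Its trace is $(d-1)\alpha+\frac dL\tr B$, which vanishes by \eqref{trace}. Its squared norm is $(d-1)\alpha^2+\frac{2(d-1)}{L}|w|^2+\frac{d}{L^2}|B|^2$, so
\begin{equation}\label{normA}
\frac{2L}{d-1}\,|A_\nu|^2=2L\alpha^2+4|w|^2+\frac{2}{n+2}|B|^2.
\end{equation}
Subtracting \eqref{normA} from \eqref{normnu} and using \eqref{trace} leaves
\[
(2L-4)|w|^2+\frac{n|B|^2-(\tr B)^2}{n+2},
\]
which is nonnegative by the Cauchy-Schwarz inequality. By \eqref{const}, we conclude that
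\[
|A_\nu|^2\leq\frac{(d-1)(L-1)}{a^2L}\,|\nu|^2=\frac{m^2-1}{2m}\,|\nu|^2.\qedhere
\]
\end{proof}

\section{On area minimization}\label{sec4}

\subsection{A calibration in closed form}\label{sec41}

\begin{theo}\label{crit}
Let $m\geq6$ and $c=m-3-\frac1{16}$. Let $\Sigma^{m-1}$ be a closed oriented embedded submanifold of the unit sphere of $\bR^N$. Suppose that at every $p\in\Sigma$:
\begin{enumerate}
\item if $X\in T_p^\perp$ and $A_X$ is positive definite, then $p$ is the only maximum point of $\ip{X}{\cdot}$ on $\Sigma$;
\item if $\nu\in T_p^\perp$ is nonzero and orthogonal to $p$, then $\tr A_\nu=0$ and $|A_\nu|^2<c|\nu|^2$.
\end{enumerate}
Then $\cC\Sigma$ is area-minimizing.
\end{theo}

\begin{proof}
\emph{Step 1: The form.} Consider the map $(p,X)\mapsto X$ on the open part of the normal bundle where $A_X$ is positive definite. It is injective by (1). Its differential is block triangular with diagonal blocks $A_X$ and the identity of $T_p^\perp$. So it is a diffeomorphism onto an open cone $U\subset\bR^N$, and $\pi(X)=p$ defines a smooth map $\pi:U\to\Sigma$ with
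\begin{equation}\label{dpi}
d\pi_X=A_X^{-1}\ \text{ on }T_p\Sigma,\qquad d\pi_X=0\ \text{ on }T_p^\perp.
\end{equation}
Write $X\in U$ as $\ell p+\nu$, with $p=\pi(X)$ and $\nu\perp p$. Then $A_X=\ell I+A_\nu$, and taking the trace shows that $\ell>0$. Let $\sigma$ be the volume form of $\Sigma$, and define on $U$
\begin{equation}\label{psi}
\psi=\frac1m\,\big(\ell^2-c|\nu|^2\big)_+^{m/2}\;\pi^*\sigma,\qquad\text{where } s_+=\max(s,0).
\end{equation}

Let $W$ be the set of all $\ell p+\nu$ with $p\in\Sigma$, $\nu\in T_p^\perp$, $\nu\perp p$ and $\ell\geq\sqrt c\,|\nu|$. It is closed because $\Sigma$ is compact, and $W\setminus\{0\}\subset U$ by (2). Since $\psi=0$ on $U\setminus W$, it extends by zero to a $C^1$ form on $\bR^N\setminus\{0\}$. Its coefficients are homogeneous of degree one, and its restriction to $\Sigma$ is $\sigma/m$.

\emph{Step 2: $|d\psi|\leq1$.} The function $\ell=\ip{X}{\pi(X)}$ has gradient $p$, because $X$ is orthogonal to the image of $d\pi_X$. Hence $\ell^2-c|\nu|^2=(1+c)\ell^2-c|X|^2$ has gradient $2(\ell p-c\nu)\in T_p^\perp$. The form $\pi^*\sigma$ is closed, and by \eqref{dpi} it equals $1/\det A_X$ times the unit simple covector dual to $T_p\Sigma$. So the Euclidean norm of $d\psi$ on $U$ is given by
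\[
|d\psi|^2=\frac{\big(\ell^2-c|\nu|^2\big)_+^{m-2}\,\big(\ell^2+c^2|\nu|^2\big)}{\det(\ell I+A_\nu)^2}.
\]
By homogeneity it is enough to consider $\ell=1$ and $\tau=\sqrt c\,|\nu|<1$. By (2) we have $\tr A_\nu=0$ and $|\tr A_\nu^k|\leq|A_\nu|^k\leq\tau^k$ for $k\geq2$. Thus
\begin{equation}\label{det}
\log\det(I+A_\nu)=-\sum_{k\geq2}\frac{(-1)^k\tr A_\nu^k}{k}\geq-\sum_{k\geq2}\frac{\tau^k}{k}=\tau+\log(1-\tau).
\end{equation}
It follows that $|d\psi|^2\leq\exp(-h(\tau))$, where
\[
h(\tau)=2\tau+2\log(1-\tau)-(m-2)\log(1-\tau^2)-\log(1+c\tau^2).
\]
Now $h(0)=0$, and for $0<\tau<1$,
\[
\frac{h'(\tau)}{2\tau}=\frac{m-3-\tau}{1-\tau^2}-\frac{c}{1+c\tau^2}
=\frac{\frac1{16}-\tau+c\,(m-2-\tau)\,\tau^2}{(1-\tau^2)(1+c\tau^2)}.
\]
Since $m\geq6$, we have $c\,(m-2-\tau)>4$, so the last numerator exceeds $(2\tau-\frac14)^2$. Hence $h>0$ on $(0,1)$, and $|d\psi|\leq1$.

\emph{Step 3: Comparison.} Let $T$ be an integral current (compactly supported, as in \cite{F}) with boundary $\Sigma$. Choose a smooth function $\chi$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. For $0<\delta<1$, the form $\psi_\delta=\chi(|X|/\delta)\,\psi$ is $C^1$ on $\bR^N$, so
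\[
T(d\psi_\delta)=\int_\Sigma\psi_\delta=\frac{\vol(\Sigma)}{m}.
\]
Because $|\psi|\leq C|X|$, the forms $d\psi_\delta$ are bounded uniformly in $\delta$. As $\delta\to0$ they converge to $d\psi$ pointwise away from the origin, and the origin carries no mass of $T$. By dominated convergence and Step 2, the mass of $T$ is at least $\vol(\Sigma)/m$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec42}

If $m\geq6$, then
\[
m-3-\frac{m^2-1}{2m}=\frac{m-6}{2}+\frac1{2m}\geq\frac1{12}>\frac1{16}.
\]
So Proposition \ref{geom} supplies both hypotheses of Theorem \ref{crit}, and $\cC F$ is area-minimizing.

The only other case is $m=4$, where $\bK=\bC$, $n=1$ and $\kappa:=b/a=\sqrt5/2$. Here we follow Harvey and Lawson \cite{HL}. Write $\bO=\bH\oplus\bH\epsilon$, with product
\[
(y+x\epsilon)(y'+x'\epsilon)=(yy'-\overline{x'}x)+(x'y+x\overline{y'})\epsilon.
\]
The $3$-form $\varphi(u,v,w)=\ip{uv}{w}$ on $\im\bO$ has comass one, since $|uv|=|u||v|$. So the constant $4$-form $*\varphi$ has comass one. It takes the value $\pm1$ on the orthogonal complement of $u,v,uv$ whenever $u,v\in\im\bO$ are nonzero and orthogonal.

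In orthonormal coordinates on $\cH_0$, the matrix $\sqrt2\,(zz^*)^\circ$ is $(|z_1|^2-|z_2|^2,\,2\bar z_1z_2)$. For $x=z_1+z_2j$ we have $\bar xix=i\,(|z_1|^2-|z_2|^2+2\bar z_1z_2j)$. Hence $\cC F\setminus\{0\}$ is congruent to
\[
\Big\{\kappa\,\frac{\bar xix}{|x|}+x\epsilon\ :\ x\in\bH\setminus\{0\}\Big\}\subset\im\bO.
\]
At $x=1$ the tangent space is spanned by $\kappa i+\epsilon$, $\ i\epsilon$, $\ 2\kappa k+j\epsilon$ and $-2\kappa j+k\epsilon$. It is orthogonal to the three vectors
\[
u=j+2\kappa\,k\epsilon,\qquad v=k-2\kappa\,j\epsilon,\qquad uv=(1-4\kappa^2)\,i+4\kappa\epsilon=-4(i-\kappa\epsilon).
\]
For unit $q\in\bH$, the maps $y+x\epsilon\mapsto\bar qyq+(xq)\epsilon$ are orthogonal automorphisms of $\bO$, and they permute the rays of the cone transitively. So $*\varphi=\pm1$ on every oriented tangent space, with constant sign by connectedness. Thus $*\varphi$ or $-{*\varphi}$ calibrates the cone, which is area-minimizing by Stokes' theorem. \hfill$\Box$

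\medskip

\emph{Remarks}. (a) The constant $\frac{m^2-1}{2m}$ in Proposition \ref{geom} is attained when $w=0$ and $B$ is a multiple of the identity. For $\bC$ and $\bH$ it agrees with the values in \cite{XYZ18}. For $\bO$ it is $\frac{17}{4}+\frac{119}{32}$. This is the sum of the squares of the entries $h^{16}_{AB}$ listed there, and is smaller than the value used in the last remark of that paper.

(b) For $m\geq6$, Step 2 gives $|d\psi|<1$ off the cone. Any minimizer with boundary $\Sigma$ is therefore supported in $\cC F$, and by the constancy theorem it is the truncated cone itself.

\end{document}
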